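\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Holomorphic Retracts of Bounded Homogeneous Domains in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every strongly convex domain in $\C^n$ is a holomorphic retract
of a bounded homogeneous domain in a separable Banach space, and that every
strongly pseudoconvex domain is a direct factor of a bounded homogeneous
domain in a space $c_0(I)$. In particular, bounded homogeneous domains need
not be simply connected. We also show that the realization theorem of
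Vinberg, Gindikin and Piatetskii-Shapiro fails in Hilbert space. A
nonseparable Hilbert space contains a bounded homogeneous domain which is not
biholomorphic to any convex domain, and it contains bounded convex homogeneous
domains, arbitrarily close to the ball, which are neither symmetric nor
biholomorphic to Siegel domains.
\end{abstract}

{\bf 0. Introduction.}
This paper shows that very general domains occur as holomorphic retracts of
bounded homogeneous domains in Banach spaces. In finite dimensions,
homogeneity is extremely restrictive. By the theorem of Vinberg, Gindikin and
Piatetskii-Shapiro~\cite{VGP}, a bounded homogeneous domain in $\C^n$ is
biholomorphic to a Siegel domain of the second kind, so it has a convex
realization and is contractible. For bounded {\em symmetric} domains these two
conclusions remain true in all Banach spaces, by the theory developed by
Harris~\cite{BSD}, Vigu\'e~\cite{vigue} and Kaup~\cite{kaup}.
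Harris~\cite{USD} showed that much of this theory is lost when one keeps
symmetry and gives up boundedness. We keep boundedness and weaken symmetry to
homogeneity, and we find that both conclusions fail.

Our first theorem states that every strongly convex domain in $\C^n$ is a
holomorphic retract of a bounded homogeneous domain in a separable Banach
space. By contrast, the only strongly convex domain which is itself
homogeneous is the ball, up to biholomorphism~\cite{wong}. The homogeneous
domain is the completion of an increasing union of powers of the given domain,
and it can be chosen to have no convex realization.

We then consider Hilbert spaces, where one might expect the finite dimensional
theory to survive. We give explicit bounded homogeneous domains in the Hilbert
space of dimension $2^{\aleph_0}$. One of them has no convex realization.
Others are convex and arbitrarily close to the ball, but they are not
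symmetric and have no realization as Siegel domains. Thus Gindikin's
conjecture, that a bounded convex homogeneous domain in $\C^n$ is symmetric,
does not extend to Hilbert space. (See Kai~\cite{kai} for a result on this
conjecture in $\C^n$.) In the separable Hilbert space our construction gives a
dense orbit but not transitivity.

Finally, we show that every domain with the uniform squeezing property, for
example an annulus, is a direct factor of a bounded homogeneous domain. It
follows that every finite connected polyhedron is, up to homotopy, a factor of
such a domain. Here nonseparable spaces are unavoidable: we prove that a
bounded domain in $\C^n$ with $C^1$ boundary is contractible if it is a
retract of a bounded homogeneous domain in a separable space.

The closest earlier examples are the universal Teichm\"uller space and its
separable subspace of symmetric homeomorphisms~\cite{GS}, which are bounded
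homogeneous domains under the Bers embedding. See~\cite{krushkal} for the
question of convex realizations of Teichm\"uller spaces. Siegel domains in
infinite dimensions are studied in~\cite{chu} and~\cite{GW}. Kim and
Ma~\cite{KM} characterized the ball of a separable Hilbert space by an orbit
accumulating at a $C^2$ strongly pseudoconvex boundary point. The uniform
squeezing property was introduced in~\cite{LSY} and~\cite{yeung}, and was
carried over to Hilbert spaces in~\cite{CKK}.

Two of our devices come from the linear theory. The inductive limit and the
approximate back-and-forth argument in Section~1 are modelled on those used
for the Poulsen simplex~\cite{LOS} and the Gurarii space~\cite{KS}. The use of
an uncountable index set to absorb a countable support, in Sections~2 and~3,
goes back to the nonseparable transitive $L^p$ spaces in~\cite{rol}. Compare
also Lusky's theorem~\cite{lusky} that every separable Banach space is
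contractively complemented in an almost transitive one.

A domain is {\em homogeneous} if its group of biholomorphic mappings is
transitive. A domain $D$ is a {\em holomorphic retract} of $X$ if there are
holomorphic maps $\iota:D\to X$ and $\pi:X\to D$ with $\pi\iota$ the identity.
We write $\Delta$ for the unit disc and $d$ for the Kobayashi distance.
Holomorphic maps do not increase $d$, and on a finite product $d$ is the
maximum of the distances in the factors~\cite{FV}. We use Vitali's theorem
that a uniformly bounded pointwise limit of holomorphic maps is
holomorphic~\cite[Th.~3.18.1]{HP}. We also use the following form of the
inverse function theorem, which is a consequence of the Cauchy estimates. If
$f$ is holomorphic on the ball of radius $r$ about $0$ in a Banach space, with
$f(0)=0$, $f'(0)=I$ and $\|f\|\le M$, then the range of $f$ contains a ball
about $0$ whose radius depends only on $r$ and $M$.

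\bigskip
{\bf 1. Domains in Separable Spaces.}
A bounded convex domain $D\subset\C^n$ is {\em strongly convex} if it has a
defining function $\rho$, positive on $D$ and of class $C^2$ near
$\overline D$, whose real Hessian is negative definite on $\overline D$.

\begin{thm}\label{sep:thm}
Every strongly convex domain in $\C^n$ is a holomorphic retract of a bounded
homogeneous domain in a separable Banach space. The homogeneous domain can be
chosen so that it is not biholomorphic to any convex domain.
\end{thm}

To detect the absence of convex realizations, define a {\em mean} on a domain
$X$ to be a holomorphic map $m:X\times X\to X$ with $m(x,y)=m(y,x)$ and
$m(x,x)=x$. Every convex domain has a mean. A holomorphic retract of a domain
with a mean also has one.

We deduce Theorem~\ref{sep:thm} from a general construction. Let $D$ be a
bounded convex domain in $\C^n$, so that closed $d$-balls in $D$ are compact.
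Let $T$ be a semigroup of holomorphic self-maps of $D$ containing the
identity. Suppose that to each $a\in D$ there correspond a norm $|\cdot|_a$ on
$\C^n$ and an injective holomorphic map $f_a:D\to\C^n$ with $f_a(a)=0$ and
$f_a'(a)=I$. Consider the following conditions, where $r$ and $M$ are positive
constants.

\begin{enumerate}
\item[(A)] If $|u|_a<r$ then $a+u\in D$, and $|f_a(x)|_a\le M$ for all
$a,x\in D$.

\item[(B)] Given $R,\eps>0$, there is a $\delta>0$ such that whenever
$d(a,b)<\delta$, some $\tau\in T$ satisfies $\tau(a)=b$ and
$d(\tau x,x)<\eps$ for all $x$ with $d(a,x)\le R$.

\item[(C)] If $\tau\in T$, $a,x\in D$, $b=\tau(a)$ and $|v|_a\le M$, then
\[
|\tau'(a)(v+f_a(x))-f_b(\tau x)|_b\le M .
\]

\item[(D)] For each $R$ there are a constant $M_R$ and sets $S(a,x)$, defined
for $d(a,x)\le R$, with these properties. First,
$|f_a'(x)^{-1}u|_x\le M_R|u|_a$ and
$0\in S(a,x)\subseteq\{v:|v|_x\le M_R\}$. Second, if $v\in S(a,x)$,
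$|u|_a\le1$, $\tau\in T$ and $b=\tau(a)$, then
\[
\tau'(x)\bigl(v+f_a'(x)^{-1}u\bigr)-f_b'(\tau x)^{-1}\tau'(a)u\in S(b,\tau x).
\]
\end{enumerate}

Condition (B) will give homogeneity. Conditions (C) and (D) say that the
contraction of $\tau$ absorbs the error made in passing from the chart $f_a$
to the chart $f_b$, and they will give a bounded realization. Taking $x=a$ in
(C), we see that $|\tau'(a)v|_b\le|v|_a$.

Let $T_0$ be a countable subset of $T$ which is dense for locally uniform
convergence. For $j\ge2$ choose $p(j)<j$ and $\tau_j\in T_0$ so that every
element of $\N\times T_0$ occurs infinitely often among the pairs
$(p(j),\tau_j)$. Put
\[
X_k=\{x\in D^{\N}:\ x_j=\tau_j(x_{p(j)})\ \mbox{for all } j>k\},
\qquad d(x,y)=\sup_j d(x_j,y_j).
\]
The first $k$ coordinates identify $X_k$ isometrically with $D^k$, and
$X_k\subseteq X_{k+1}$. Let $X(D,T)$ be the set of sequences which are
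$d$-limits of elements of $\bigcup X_k$. It is a complete, separable and
connected metric space. Let $\pi_kx$ be the element of $X_k$ with the same
first $k$ coordinates as $x$. Then $\pi_k$ does not increase distances, and
$\pi_kx\to x$ for all $x\in X(D,T)$.

\begin{prop}\label{limit:prop}
If {\rm (A)--(D)} hold, then $X(D,T)$ can be identified with a bounded
homogeneous domain in a separable Banach space in such a way that the
inclusions of the $X_k$ and the maps $\pi_k$ are holomorphic. In particular,
$D=X_1$ is a holomorphic retract of $X(D,T)$.
\end{prop}

{\bf Example 1.}
Let $D=\Delta$ and let $T$ consist of all nonconstant linear fractional
transformations of $\Delta$ into itself. Put
\[
|u|_a=\frac{|u|}{1-|a|^2},\qquad f_a(x)=(1-|a|^2)\frac{x-a}{1-\bar ax}.
\]
Then (A) holds with $r=1/2$ and $M=1$, and (B) holds because $T$ contains the
automorphisms of $\Delta$. We take $S(a,x)=\{v:|v|_x\le N\}$, where $N$
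depends on $R$. All these data are invariant under automorphisms, so in (C)
and (D) we may assume that $a=b=0$. Then
\begin{equation}\label{tau:eq}
\tau(x)=\frac{\alpha x}{1-\beta x},\qquad |\alpha|+|\beta|\le1 ,
\end{equation}
and $|\tau(x)-\alpha x|=|\beta x\tau(x)|\le1-|\alpha|$. This gives (C). By the
Cauchy estimates, it also gives $|\tau'(x)-\alpha|\le C_R(1-|\alpha|)$ for
$d(0,x)\le R$. With $t=|x|$,
\[
\frac{|\tau'(x)v|_{\tau x}}{|v|_x}
=\frac{|\alpha|(1-t^2)}{|1-\beta x|^2-|\alpha x|^2}
\le\frac{|\alpha|(1+t)}{1-t+2|\alpha|t}
\le1-\frac{1-t}{1+t}(1-|\alpha|).
\]
Hence (D) holds when $N$ is large enough.

\medskip
{\bf Example 2.}
Let $D$ be strongly convex with defining function $\rho$. Let $T$ consist of
the homotheties $x\mapsto o+e^{-t}(x-o)$, where $o\in D$ and $t\ge0$. We
verify (A)--(D). The letters $c$ and $C$ denote positive constants depending
only on $\rho$, and $C_R$ may depend also on $R$. For $a\in D$ put
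\[
\ell_au=\frac1{\rho(a)}\sum_j\frac{\partial\rho}{\partial z_j}(a)u_j,\qquad
[u]=\frac{|u|}{\sqrt{\rho(a)}},\qquad |u|_a^2=|\ell_au|^2+L[u]^2,
\]
where the constant $L$ is fixed after (\ref{mu:eq}). By Taylor's formula,
\begin{equation}\label{taylor:eq}
c|u|^2\le\rho(a)(1+2\re\ell_au)-\rho(a+u)\le C|u|^2
\end{equation}
whenever $a+u\in\overline D$. The upper bound shows that the ball $|u|_a<r$
about $a$ misses the boundary of $D$, for a fixed $r>0$. Given $x\in D$, write
$u=x-a$, $w=\ell_au$ and $\omega=w/(1+w)$. The lower bound gives
\begin{equation}\label{w:eq}
|\omega|<1,\qquad |1+w|>1/2,\qquad [u]^2\le C|1+w| .
\end{equation}
Thus $|u/(1+w)|_a\le C$. If $d(a,x)\le R$, then $|\omega|\le\tanh R$, so
$|w|\le C_R$. Schwarz's lemma now gives the first of the inequalities
\begin{equation}\label{comp:eq}
|x-a|_a\le C_R\,d(a,x),\qquad |\xi|_a\le C_R|\xi|_x\qquad(d(a,x)\le R).
\end{equation}
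The second follows on applying the first to $x$ and to $x+\xi$, where
$|\xi|_x=r/2$.

Choose a neighborhood $V$ of the unique critical point of $\rho$, relatively
compact in $D$, so that $|\omega|<1/4$ for all $a\in V$ and $x\in D$. Let
$\theta$ be a smooth function with $0\le\theta\le1$ which vanishes near the
critical point and equals $1$ off $V$. Put
\[
\nu=\theta\,\frac{\overline{\partial\rho}}{|\partial\rho|^2},\qquad
e_a=\rho(a)\nu(a),\qquad f_a(x)=\frac{u+w^2e_a}{(1+w)^2}.
\]
Since $\ell_ae_a=\theta(a)$, we have
\begin{equation}\label{lf:eq}
\ell_af_a(x)=\omega-(1-\theta(a))\omega^2 .
\end{equation}
Hence $f_a(x)$ determines $\omega$, and then $u$, so $f_a$ is injective.
Condition (A) follows from (\ref{w:eq}) and (\ref{lf:eq}).

For (B), take $\tau(x)=(1-\eta)x+\eta o$, where $o=a+(b-a)/\eta$ and
$0<\eta<1$. Then $\tau(a)=b$. If $d(a,b)$ is small compared with $\eta$, then
$o\in D$ and $d(a,o)\le1$ by (\ref{comp:eq}). Hence
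$|\tau x-x|_x=\eta|o-x|_x\le C_R\eta$ for $d(a,x)\le R$, and (B) follows by
taking $\eta$ small.

To prove (C) and (D), let $a$ and $x$ move under the homotheties with center
$o$, so that $\dot a=o-a$ and $\dot u=-u$. We write $\rho,\ell,e$ for
$\rho(a),\ell_a,e_a$. Put $\kappa=1+2\re\ell(o-a)$. By (\ref{taylor:eq}),
$\kappa\rho\ge\rho(o)+c|o-a|^2$. Since also $\rho\le\rho(o)+C|o-a|$, we obtain
\[
\rho\le C\kappa,\qquad |o-a|\le C\sqrt{\kappa\rho}\le C\kappa .
\]
Differentiation gives
\begin{equation}\label{mu:eq}
\dot\rho=(\kappa-1)\rho,\qquad \dot\ell=(1-\kappa)\ell+\mu,\qquad
|\mu v|\le C_1\sqrt\kappa\,[v],
\end{equation}
where $C_1$ depends only on the function $\rho$. We take $L=2C_1^2$.

Call a vector $h$ {\em $N$-small} if $|\ell h|\le N\kappa$ and
$[h]\le N(\kappa+\sqrt\kappa)$. Suppose that $\dot v=-v+h$, where $h$ is
$N$-small at all times. By (\ref{mu:eq}),
\begin{align*}
\frac{d}{dt}|\ell v|^2&\le-\kappa|\ell v|^2+C_1^2[v]^2+2N\kappa|\ell v|,\\
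\frac{d}{dt}[v]^2&\le-(1+\kappa)[v]^2+2N(\kappa+\sqrt\kappa)[v].
\end{align*}
Adding $L$ times the second inequality to the first and completing squares, we
get
\begin{equation}\label{ode:eq}
\frac{d}{dt}|v|_a^2\le\frac\kappa2\left(CN^2-|v|_a^2\right).
\end{equation}
Thus any bound $|v|_a\le M$ with $M^2\ge CN^2$ persists in time.

Put $f=f_a(x)$ and $h=\dot f+f$. Then
\[
h=\omega^2(\dot e+e)+\frac{2\dot w\,(we-u)}{(1+w)^3},\qquad
\dot w=-\kappa w+\mu u .
\]
Now $\dot e+e=\kappa e+\rho\dot\nu$ has Euclidean length at most
$C\kappa\rho$, so the first term of $h$ is $C$-small. By (\ref{w:eq}),
\[
|\dot w|\le C(\kappa+\sqrt\kappa)|1+w|,\qquad [we-u]\le C|1+w| .
\]
Moreover, $\ell(we-u)=(\theta-1)w$ vanishes unless $a\in V$, and in that case
$\kappa\ge c$. Hence $h$ is $C$-small. The vector in (C), regarded as a
function of $t$, satisfies $\dot v=-v-h$. Thus (C) holds for all large $M$ by
(\ref{ode:eq}).

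Finally, let $d(a,x)\le R$, a condition which persists in time, and put
$J=f_a'(x)$. For fixed $a$ and $o$, the vector $h$ is a holomorphic function
of $x\in D$ with derivative $\dot J$. By (A), (\ref{comp:eq}) and the Cauchy
estimates, $\dot J\xi$ is $C_R$-small when $|\xi|_a\le1$. Also
\[
J\xi=\frac{\xi}{(1+w)^2}+\frac{2(we-u)}{(1+w)^3}\,\ell\xi,\qquad
\ell J\xi=\frac{1-2(1-\theta)\omega}{(1+w)^2}\,\ell\xi ,
\]
so that
\[
|\ell J^{-1}y|\le C_R|\ell y|,\qquad [J^{-1}y]\le C_R([y]+|\ell y|).
\]
Thus $J^{-1}$ is bounded by $C_R$, and it takes $N$-small vectors to
$C_RN$-small vectors. The vector in (D) satisfies
$\dot v=-v+J^{-1}\dot JJ^{-1}\xi$, where $\xi$ is $e^{-t}$ times the vector
called $u$ in (D). We have $|\xi|_a\le1$ by (\ref{ode:eq}) with $N=0$, so the
last term is $C_R$-small. By (\ref{comp:eq}) and (\ref{ode:eq}), condition (D)
holds with $S(a,x)=\{v:|v|_a\le C_R\}$.

\medskip
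The proof of Proposition~\ref{limit:prop} uses one lemma. Call a map
$g:D^k\to D^m$ {\em admissible} if each coordinate of $g(z)$ has the form
$\tau(z_i)$ with $\tau\in T$, and each $z_i$ is itself one of the coordinates.
Admissible maps are isometric, and their compositions are admissible. The
inclusions $X_k\to X_m$ are admissible.

\begin{lem}\label{step:lem}
Assume {\rm (B)}. Given $R,\eps>0$, there is a $\delta(R,\eps)>0$ with the
following property. Let $g:X_k\to X_m$ be admissible, and let $x\in X_k$ and
$y\in X_m$ satisfy $d(gx,y)<\delta(R,\eps)$. Then for every $\eta>0$ there is
an admissible map $h:X_m\to X_l$, for some $l$, such that $d(hy,x)<\eta$ and
$d(hgz,z)<\eps$ for all $z\in X_k$ with $d(z,x)\le R$.
\end{lem}

{\bf Proof.}
Let $K$ be the compact set of these $z$. We first show that if
$e:X_k\to D^{k+s}$ is admissible and $\eta>0$, then there is an admissible
$h_0:D^{k+s}\to X_l$ with $d(h_0ez,z)<\eta$ on $K$. After permuting
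coordinates,
\[
e(z)=(z,\sigma_1(z_{i_1}),\dots,\sigma_s(z_{i_s})),\qquad\sigma_\nu\in T.
\]
Choose distinct indices $j_\nu>k$ with $p(j_\nu)=i_\nu$ and
$d(\tau_{j_\nu}z_{i_\nu},\sigma_\nu z_{i_\nu})<\eta$ on $K$. Let $h_0(z,w)$ be
the sequence whose first $k$ coordinates are those of $z$, whose coordinate of
index $j_\nu$ is $w_\nu$, and whose remaining coordinates obey the rule
$x_j=\tau_j(x_{p(j)})$. This map is as required, since the $\tau_j$ do not
increase distances.

Let $\delta(R,\eps)\le1$ be given by (B) for $R+1$ and $\eps/2$. Applying (B)
in each coordinate, we obtain maps $\tau,\sigma:D^m\to D^m$ with
$\tau(gx)=y$ and $\sigma(y)=gx$ which move the points of $g(K)$ by less than
$\eps/2$. Define admissible maps of $D^m$ into $D^{2m}$ by
\[
e_1(w)=(w,\tau w),\qquad e_2(w)=(\sigma w,w).
\]
Then $e_1(gx)=e_2(y)$, and $d(e_1w,e_2w)<\eps/2$ on $g(K)$. Choose $h_0$ as
above for $e=e_1g$ and the tolerance $\min(\eta,\eps/2)$, and take $h=h_0e_2$.
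\hfill$\Box$

\medskip
{\bf Proof of Proposition \ref{limit:prop}.}
Write $X=X(D,T)$. We first construct the bounded realization. Fix $a\in X_1$
and put $f_j=f_{a_j}$ and $A_j=\tau_j'(a_{p(j)})$. Give sequences of vectors
in $\C^n$ the norm $\|v\|=\sup_j|v_j|_{a_j}$, and put
\[
E_k=\{v:\ v_j=A_jv_{p(j)}\ \mbox{for all } j>k\}.
\]
On $E_k$ the norm is the maximum over $j\le k$. Let $E$ be the closure of
$\bigcup E_k$, which is a separable Banach space. Let $P_k:E\to E_k$ be the
contractive projection which preserves the first $k$ coordinates, so that
$P_kv\to v$. Define $F$ on $X$ by $F(x)_1=f_1(x_1)$ and
\begin{equation}\label{F:eq}
F(x)_j=A_jF(x)_{p(j)}+f_j(x_j)-f_j(\tau_jx_{p(j)}).
\end{equation}
By (C) and induction, $|F(x)_j-f_j(x_j)|_{a_j}\le M$. Hence $\|F(x)\|\le2M$.
Induction also shows that $F$ is injective. It maps $X_k$ holomorphically into
$E_k$, which has the same dimension, so it maps $X_k$ biholomorphically onto
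an open subset of $E_k$. By Schwarz's lemma,
$\|F(x)-F(y)\|\le4M\,d(x,y)$ on each $X_k$. Since the coordinates of $F$ are
continuous, this inequality holds on $X$, and $F(X)\subseteq E$. Clearly
$F\pi_k=P_kF$.

We claim that for each $R$ there is an $s_R>0$, independent of $k$ and $m$,
such that if $y\in X_k$, $d(y,a)\le R$ and $m>k$, then
\begin{equation}\label{cover:eq}
\{v\in E_m:\ P_kv=F(y),\ \|v-F(y)\|<s_R\}\subseteq F(X_m).
\end{equation}
Restrict $F$ to the slice $Y=\{x\in X_m:\pi_kx=y\}$, which it maps into
$F(y)+(E_m\cap\ker P_k)$. Let $u=(u_j)_{j\le m}$ be tangent to $Y$ at $y$, and
suppose that $w=F'(y)u$ has $\|w\|\le1$. Put $v_j=u_j-f_j'(y_j)^{-1}w_j$. For
$j\le k$, the vectors $u_j$, $w_j$ and $v_j$ are zero. For $k<j\le m$ and
$p=p(j)$, we have $y_j=\tau_j(y_p)$, so (\ref{F:eq}) gives
\[
w_j=A_jw_p+f_j'(y_j)\bigl(u_j-\tau_j'(y_p)u_p\bigr).
\]
Equivalently,
\[
v_j=\tau_j'(y_p)\bigl(v_p+f_p'(y_p)^{-1}w_p\bigr)-f_j'(y_j)^{-1}A_jw_p .
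\]
By (D) and induction, $v_j\in S(a_j,y_j)$, and hence $|u_j|_{y_j}\le2M_R$.
Thus, if $Y$ is normed by $\max_j|u_j|_{y_j}$, the derivative of $F|_Y$ at $y$
has an inverse of norm at most $2M_R$. By (A), $Y$ contains the ball of radius
$r$ about $y$. The inverse function theorem now gives (\ref{cover:eq}).

Let $y\in X$ and $R=d(y,a)+1$. Choose $k$ with $\|F(y)-P_kF(y)\|<s_R/2$. If
$t>0$ is small, then every $v$ in the ball $U$ of radius $3t$ about $F(y)$
satisfies $\|v-P_kv\|<s_R$ and $P_kv=F(y')$ for some $y'\in X_k$ with
$d(y',a)\le R$. By (\ref{cover:eq}), $U\cap E_m\subseteq F(X_m)$ for all
$m>k$. Since $F^{-1}$ is holomorphic on $U\cap E_m$,
\[
d(F^{-1}v,F^{-1}v')\le\tanh^{-1}\frac{\|v-v'\|}{2t}
\]
for all $v,v'\in E_m$ in the ball $U'$ of radius $t$ about $F(y)$. As $X$ is
complete, it follows that $U'\subseteq F(X)$ and that $F^{-1}$ is continuous
on $U'$. Therefore $F$ is a homeomorphism of $X$ onto a bounded domain in $E$,
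and we identify $X$ with this domain. The inclusions of the $X_k$ and the maps
$\pi_k$ are then holomorphic.

It remains to prove that $X$ is homogeneous. Choose a decreasing sequence of
positive numbers $\delta_\nu\le\min(2^{-\nu},\delta(\nu,2^{-\nu}))$. Since $X$
is connected, it suffices to show that two points $x,y$ with
$d(x,y)<\delta_1/3$ lie in the same orbit. We construct integers
$k_1<k_2<\cdots$ and admissible maps $g_\nu:X_{k_\nu}\to X_{k_{\nu+1}}$. Each
$k_\nu$ is taken so large that $\pi_kx$ and $\pi_ky$ are within
$\delta_{\nu+1}/3$ of $x$ and $y$, respectively, for all $k\ge k_\nu$. Put
$z^\nu=\pi_{k_\nu}x$ for odd $\nu$ and $z^\nu=\pi_{k_\nu}y$ for even $\nu$. We
require that
\begin{align}
d(g_\nu z^\nu,z^{\nu+1})&<\delta_\nu,\label{bf1:eq}\\
d(g_{\nu+1}g_\nu z,z)&<2^{-\nu}\quad
\mbox{for } z\in X_{k_\nu},\ d(z,z^\nu)\le\nu .\label{bf2:eq}
\end{align}
Let $g_1$ be the inclusion, which satisfies (\ref{bf1:eq}). Given $g_\nu$
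satisfying (\ref{bf1:eq}), Lemma~\ref{step:lem} provides $g_{\nu+1}$
satisfying (\ref{bf2:eq}) and
$d(g_{\nu+1}z^{\nu+1},z^\nu)<\delta_{\nu+1}/3$. Take $k_{\nu+2}$ large. Then
$d(z^\nu,z^{\nu+2})<2\delta_{\nu+1}/3$, so (\ref{bf1:eq}) holds for $\nu+1$.

If $z\in\bigcup X_k$ and $\nu$ is large, two applications of (\ref{bf2:eq})
give
\[
d(g_{\nu+2}z,g_\nu z)\le d(z,g_{\nu+1}g_\nu z)
+d(g_{\nu+2}g_{\nu+1}g_\nu z,g_\nu z)<2^{1-\nu}.
\]
The maps $g_\nu\pi_{k_\nu}$ do not increase distances, so they converge
pointwise on $X$ to a map $g$ as $\nu$ runs through the odd integers, and to a
map $h$ as $\nu$ runs through the even integers. Both limits are holomorphic
by Vitali's theorem. They are inverse to each other by (\ref{bf2:eq}), and
$g(x)=y$ by (\ref{bf1:eq}). \hfill$\Box$

\begin{lem}\label{mean:lem}
Let $X$ be the domain obtained from Example~1, where $T_0$ is chosen to
contain the two maps {\rm (\ref{tau:eq})} with $\alpha=1/3$ and
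$\beta=\pm2/3$. Then $X$ has no mean.
\end{lem}

{\bf Proof.}
First let $\mu:\Delta^j\times\Delta^j\to\Delta$ be holomorphic, with
$\mu(x,y)=\mu(y,x)$ and $\mu(x,x)=x_j$. Then, up to terms of order three at
the origin,
\[
\mu(x,y)=\tfrac12(x_j+y_j)+Q(x-y),
\]
where $Q$ is a quadratic form. Take $u,v$ in the closed polydisc with
$u_j=e^{i\theta}$ and $v_j=e^{-i\theta}$. The Schwarz--Pick lemma applied to
$\mu(\zeta u,\zeta v)/\zeta$ gives
$|Q(u-v)|\le\sin^2\theta=|u_j-v_j|^2/4$. Every vector is a complex multiple of
such a difference $u-v$. Hence $|Q(w)|\le|w_j|^2/4$ for all $w$, and so
$Q(w)=cw_j^2$ with $|c|\le1/4$.

Suppose that $m$ is a mean on $X$. Let $a$, $x$ and $y$ be the points of $X_1$
with first coordinates $0$, $\zeta$ and $-\zeta$. Let $\tau$ be one of the two
given maps, and let $j$ run through the indices with $p(j)=1$ and
$\tau_j=\tau$. Then $a_1=a_j=0$. Apply the preceding paragraph to the first
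coordinate of $m$ on $X_1\times X_1$, and to the $j$th coordinate of $m$ on
$X_j\times X_j$ after moving the other coordinates of $a$ to $0$ by
automorphisms. We obtain
\[
m(x,y)_1=4c_1\zeta^2+O(\zeta^3),\qquad
m(x,y)_j=(\alpha\beta+4c_j\alpha^2)\zeta^2+O(\zeta^3),
\]
where $|c_j|\le1/4$. For every $z\in X$ we have $z_j\to\tau(z_1)$, since $z$
is a $d$-limit of points of $\bigcup X_k$. Thus $m(x,y)_j\to\tau(m(x,y)_1)$
boundedly for $\zeta\in\Delta$, and the Taylor coefficients converge. Hence
$|4c_1-\beta|\le\alpha=1/3$. This cannot hold for both $\beta=2/3$ and
$\beta=-2/3$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{sep:thm}.}
Take the product of the domain obtained from Example~2 with the domain of
Lemma~\ref{mean:lem}. It is a bounded homogeneous domain in a separable space,
it retracts onto $D$, and it has no mean. \hfill$\Box$

\bigskip
{\bf 2. Domains in Hilbert Space.}
Let $V$ be a real Banach space, let $\Omega$ be an open convex cone in $V$
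containing no line, and let $F$ be a continuous Hermitian map on a complex
Banach space with values in $V+iV$ and $F(z,z)\in\overline\Omega$. The
corresponding {\em Siegel domain} is $\{(w,z):\re w-F(z,z)\in\Omega\}$. Every
Siegel domain is convex.

\begin{thm}\label{hil:thm}
The Hilbert space of dimension $2^{\aleph_0}$ contains
\begin{enumerate}
\item[a)] a bounded homogeneous domain which is not biholomorphic to any
convex domain, and
\item[b)] for each $\eta>0$, a convex homogeneous domain lying between the
balls of radii $1-\eta$ and $1+\eta$ about $0$ which is neither symmetric nor
biholomorphic to a Siegel domain.
\end{enumerate}
\end{thm}

Both parts come from one formula. Let $q:\C^n\to[0,\infty)$ be continuous,
with $q(\lambda z)=|\lambda|^2q(z)$ for $\lambda\in\C$. Suppose that there are
constants $c,C>0$ and holomorphic polynomials $P_a$ of degree at most two, for
$a\in\C^n$, such that $P_0=0$ and the functions
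$\phi_a(z)=q(a+z)-\re P_a(z)$ satisfy
\begin{equation}\label{phi:eq}
c|z|^2\le\phi_a(z)\le C|z|^2 .
\end{equation}
Then $q$ is plurisubharmonic, since it is a supremum of pluriharmonic
functions. Let $I=\C^n\times\R$, and write $a_i$ for the first component of
$i\in I$. Put $H=\ell^2(I,\C^n)$ and
\[
\Phi(z)=\sum_{i\in I}\phi_{a_i}(z_i),\qquad
\mathcal S=\{(w,z)\in\C\times H:\ \re w>\Phi(z)\}.
\]
By (\ref{phi:eq}), $\Phi$ is continuous and
$c\|z\|^2\le\Phi(z)\le C\|z\|^2$.

\begin{prop}\label{par:prop}
The domain $\mathcal S$ is homogeneous and is biholomorphic to a bounded
domain in $\C\times H$. The domain $B_q=\{z\in\C^n:q(z)<1\}$ is a holomorphic
retract of $\mathcal S$.
\end{prop}

{\bf Example 3.}
Let $q$ be the square of a norm, and suppose that away from the origin $q$ is
$C^2$ with positive definite Hessian. Then (\ref{phi:eq}) holds when $\re P_a$
is the first order Taylor polynomial of $q$ at $a$. Thus the unit ball of any
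such norm is a retract of a bounded homogeneous domain in Hilbert space.

\medskip
{\bf Example 4.}
On $\C^2$, put $G(z)=(z_1^2,z_2^2,6z_1z_2)$ and $q(z)=|z|^2+|G(z)|$. Let
$u_a=G(a)/|G(a)|$, with $u_0=0$, and put
\[
P_a(z)=|a|^2+2(z,a)+(G(a+z),u_a).
\]
Then $\phi_a(z)-|z|^2=|G(a+z)|-\re(G(a+z),u_a)$ is nonnegative and vanishes at
$z=0$. Its gradient is Lipschitz uniformly in $a$, because $|G|$ is smooth
away from the origin and homogeneous of degree two. Hence (\ref{phi:eq})
holds. The domain $B_q$ is not convex, since $q(1,0)=q(0,1)=2$ while
$q(\frac12,\frac12)=\frac12+\frac14\sqrt{38}>2$.

\medskip
{\bf Proof of Proposition \ref{par:prop}.}
Let $(w_0,y)\in\mathcal S$, and define $t>0$ by $t^2=\re w_0-\Phi(y)$. Since
$y$ has countable support, all fibers of the two maps $i\mapsto a_i$ and
$i\mapsto(a_i+y_i)/t$ have cardinality $2^{\aleph_0}$. Hence there is a
permutation $\sigma$ of $I$ with $a_{\sigma(i)}=(a_i+y_i)/t$. By the
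homogeneity of $q$,
\[
\phi_{a_i}(y_i+t\zeta)-t^2\phi_{a_{\sigma(i)}}(\zeta)=\re R_i(\zeta),
\]
where $R_i$ is a holomorphic polynomial of degree at most two with
$R_i(0)=\phi_{a_i}(y_i)$. By (\ref{phi:eq}) and the Borel--Carath\'eodory
inequality, $|R_i(\zeta)|\le C'(|y_i|^2+|\zeta|^2)$, where $C'$ is independent
of $i$. Thus $R(z)=\sum_iR_i(z_{\sigma(i)})$ is a continuous holomorphic
polynomial on $H$ with $R(0)=\Phi(y)$. If $U$ is the unitary operator
$(Uz)_i=z_{\sigma(i)}$, then
\[
\Phi(y+tUz)=t^2\Phi(z)+\re R(z).
\]
Therefore
\[
(w,z)\mapsto\bigl(t^2w+R(z)+i\im w_0,\ y+tUz\bigr)
\]
is a biholomorphic mapping of $\mathcal S$ which takes $(1,0)$ to $(w_0,y)$.

Since $c\|z\|^2<\re w$ on $\mathcal S$, the map $(w,z)\mapsto(1,z)/(w+1)$
takes $\mathcal S$ biholomorphically onto a bounded domain. Finally, fix an
index $i$ with $a_i=0$. Embed $B_q$ in the slice $w=1$ along the $i$th
coordinate, and put $\pi(w,z)=2z_i/(w+1)$. Then $\pi$ is a left inverse of the
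embedding, and $q(\pi(w,z))<4\re w/|w+1|^2\le1$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{hil:thm}.}
For (a), take $q$ as in Example~4. If $\mathcal S$ had a mean, then $B_q$
would have a mean $m$. Given $u,v\in B_q$, the function
$q(m(\zeta u,\zeta v)/\zeta)$ is subharmonic near $\overline\Delta$, is less
than $1$ on the unit circle, and equals $q((u+v)/2)$ at $0$. Hence $B_q$ would
be convex, a contradiction.

For (b), take $q(z)=|z|^2+\eps|z_1z_2|^2/|z|^2$ on $\C^2$. When $\eps>0$ is
small, this falls under Example~3, and $\sqrt q$ violates the parallelogram
law. We have
\[
\Phi(z)=\|z\|^2+\eps\Theta(z),
\]
where $\Theta$ is independent of $\eps$, has a Lipschitz gradient, and
vanishes together with its gradient at $0$. Fix $1<p<2$ and put
\[
\zeta=(w+1)^{-1/p},\qquad u=z/(w+1).
\]
This takes $\mathcal S$ biholomorphically onto
\[
\mathcal B=\{(\zeta,u)\in\Lambda\times H:\ N(\zeta,u)<k(\zeta)^2\},
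\]
where $\Lambda$ is the image of the half-plane $\re w>0$ and
\[
k^2=|\zeta|^{2p}(\re\zeta^{-p}-1),\qquad
N=\|u\|^2+\eps S,\qquad S=|\zeta|^{2p}\Theta(\zeta^{-p}u).
\]
We show that $\mathcal B$ is convex when $\eps$ is small compared with a
constant depending on $p$.

Let primes denote derivatives along a real line. Put $\lambda=\zeta'/\zeta$,
$\alpha=\re\lambda$, $\gamma=\re\zeta^{-p}-1$ and $m=k'/k$. Since
$\lambda^2=2\alpha\lambda-|\lambda|^2$,
\[
\gamma''=-2(p+1)\alpha\gamma'-p(p+1)|\lambda|^2(\gamma+1).
\]
Also $m=p\alpha+\gamma'/(2\gamma)$ and $\alpha'=|\lambda|^2-2\alpha^2$.
Substituting these in $k''/k=m'+m^2$ and using $(\gamma+1)/\gamma>1$, we
obtain
\begin{equation}\label{b:eq}
b:=-\frac{k''}{k}\ge m^2-2(p-1)\alpha m+\frac{p(p-1)}2|\lambda|^2
\ge c_p(m^2+|\lambda|^2).
\end{equation}
Here $c_p>0$ because $(p-1)^2<p(p-1)/2$. Thus $k$ is positive and locally
concave on $\Lambda$, and it tends to $0$ at the boundary. It follows that the
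set of pairs of points whose joining segment lies in $\Lambda$ is open and
closed in $\Lambda\times\Lambda$. Hence $\Lambda$ is convex.

Along a line, $N$ has a locally Lipschitz derivative, and almost everywhere
\[
k\,(N/k)''=N''-2mN'+(2m^2+b)N .
\]
The contribution of the term $\|u\|^2$ to the right side is
\begin{equation}\label{main:eq}
2\|u'-mu\|^2+b\|u\|^2\ge
c_p'\left(\|u'\|^2+(m^2+|\lambda|^2+b)\|u\|^2\right),
\end{equation}
by (\ref{b:eq}). Put $\delta=\|u'\|+|\lambda|\,\|u\|$. The properties of
$\Theta$ and the chain rule give
\[
|S|\le C\|u\|^2,\qquad |S'|\le C\|u\|\delta,\qquad |S''|\le C\delta^2 .
\]
Hence the contribution of $\eps S$ is dominated by (\ref{main:eq}) when $\eps$
is small. Then $N/k-k$ is convex on $\Lambda\times H$, and therefore
$\mathcal B$ is convex.

As $p\to1$ and $\eps\to0$, the ratio $N/\|u\|^2$ tends uniformly to $1$ and
$k^2$ tends uniformly to $\re\zeta-|\zeta|^2$. Hence $\mathcal B$ lies between
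two balls about $(\frac12,0)$ whose radii tend to $\frac12$. A translation and
a dilation give the position required in (b). We may assume that
$(1+\eta)/(1-\eta)<\sqrt2$.

Let $Z$ be the tangent space at a point of $\mathcal B$ with its
Carath\'eodory norm. By homogeneity, the isometry class of $Z$ does not depend
on the point. Computing at the center, we see that the Banach--Mazur distance
from $Z$ to a Hilbert space is less than $\sqrt2$. Thus $Z$ contains no
isometric copy of $\C^2$ with the maximum norm. On the other hand, $B_q$ is a
retract of $\mathcal B$, so $Z$ contains $(\C^2,\sqrt q)$ isometrically and is
not a Hilbert space.

These two facts exclude both kinds of domain named in (b). A bounded symmetric
domain is biholomorphic to the unit ball of a $JB^*$-triple~\cite{kaup}. Such
a triple is a Hilbert space if it has rank one, and otherwise it contains
$\C^2$ with the maximum norm (see \cite[\S\S3--4]{CKK}). Next consider a
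Siegel domain. If $\dim V=1$, the Cayley transform takes it onto
$\{|\zeta|^2+F(u,u)<1\}$, whose Carath\'eodory norm at $0$ is Hermitian. If
$\dim V\ge2$, take a two dimensional subspace $V_0$ meeting $\Omega$. Then
$\Omega\cap V_0=\{\lambda_1>0,\ \lambda_2>0\}$ for two independent linear
functionals on $V_0$. By the Hahn--Banach theorem, these extend to continuous
functionals which are positive on $\Omega$. The map
$(w,z)\mapsto(\lambda_1w,\lambda_2w)$ then exhibits a product of two
half-planes as a retract of the Siegel domain, so one of its tangent spaces
contains $\C^2$ with the maximum norm. \hfill$\Box$

\medskip
If $I$ is replaced by $\mathbb{Q}[i]^n\times\N$, then $H$ is separable. The
proof of Proposition~\ref{par:prop} still produces an automorphism whenever
$t$ is rational and $y$ has finite support and coordinates in
$\mathbb{Q}[i]^n$. The resulting domain in $\ell^2$ therefore has a dense
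orbit. We do not know whether Theorem~\ref{hil:thm} itself holds in $\ell^2$.

\bigskip
{\bf 3. Topology of Homogeneous Domains.}
Let $V$ be a complex Banach space with open unit ball $V_0$. A domain
$D\subset V$ has the {\em uniform squeezing property} if there is an $r>0$
such that for each $a\in D$ there is a biholomorphic map $f_a$ of $D$ onto a
domain $D_a$ with $f_a(a)=0$ and $rV_0\subseteq D_a\subseteq V_0$. Every
bounded homogeneous domain has this property. So does every bounded convex
domain in $\C^n$~\cite{KZ}, and every bounded strongly pseudoconvex domain in
$\C^n$ with $C^2$ boundary~\cite{DGZ}.

\begin{thm}\label{factor:thm}
If $D\subset V$ has the uniform squeezing property, then there is a bounded
domain $D'$ such that $D\times D'$ is biholomorphic to a bounded homogeneous
domain in $c_0(I,V)$, where $I=D\times\R$.
\end{thm}

\begin{cor}\label{top:cor}
For every finite connected polyhedron $P$, there is a bounded homogeneous
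domain in a space $c_0(I)$ which is homotopy equivalent to a product
$P\times Y$. In particular, bounded homogeneous domains need not be simply
connected.
\end{cor}

The next result shows that these domains cannot be found in separable spaces
by choosing the other factor more economically. It also shows that ``convex''
cannot be replaced by ``pseudoconvex'' in Theorem~\ref{sep:thm}.

\begin{thm}\label{effros:thm}
Let $D$ be a bounded domain in $\C^n$ with $C^1$ boundary. If $D$ is a
holomorphic retract of a bounded homogeneous domain $X$ in a separable Banach
space, then $D$ is contractible.
\end{thm}

We do not know whether $X$ itself must be contractible.

\medskip
{\bf Proof of Theorem \ref{factor:thm}.}
Write $a_i$ for the first component of $i\in I$, and put
\[
X=\{z\in c_0(I,V):\ z_i\in D_{a_i}\ \mbox{for all } i\}.
\]
All but finitely many coordinates of any $z$ have norm less than $r/2$. Hence
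$X$ is open and connected. It is bounded, and separating one coordinate from
the rest gives $X\cong D\times D'$.

Let $y\in X$ and put $x_i=f_{a_i}^{-1}(y_i)$. Then $x_i=a_i$ for all but
countably many $i$. Hence all fibers of $i\mapsto x_i$ and of $i\mapsto a_i$
have cardinality $2^{\aleph_0}$, and there is a permutation $\sigma$ of $I$
with $x_{\sigma(i)}=a_i$. Put
\[
h_i=f_{a_i}\circ f_{a_{\sigma(i)}}^{-1},\qquad g(z)_i=h_i(z_{\sigma(i)}).
\]
Note that $h_i(y_{\sigma(i)})=0$. By the Cauchy estimates, $h_i$ and
$h_i^{-1}$ have Lipschitz constant at most $2/r$ on $\frac r2V_0$. Thus for
each $z\in X$ and all but finitely many $i$,
\[
\|h_i(z_{\sigma(i)})\|\le\frac2r\|z_{\sigma(i)}-y_{\sigma(i)}\|,\qquad
\|h_i^{-1}(z_i)-y_{\sigma(i)}\|\le\frac2r\|z_i\| .
\]
It follows that $g$ is a bijection of $X$ onto itself. Both $g$ and $g^{-1}$
are bounded and have holomorphic coordinates, so they are holomorphic.
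Finally, $g(y)=0$. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{top:cor}.}
Embed $P$ in some $\R^n$ and let $\{\psi\le0\}$ be a compact regular
neighborhood of $P$, where $\psi$ is smooth and has $0$ as a regular value.
For large $A$, the domain $D=\{x+iy:\psi(x)+A|y|^2<0\}$ is smoothly bounded
and strongly pseudoconvex. It deformation retracts onto $\{\psi<0\}$, so it is
homotopy equivalent to $P$. Now apply Theorem~\ref{factor:thm}, noting that
$c_0(I,\C^n)$ is isomorphic to $c_0(I)$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{effros:thm}.}
The metric space $(X,d)$ is separable. It is complete, since it is homogeneous
and small closed balls are complete. By Vitali's theorem, the group $G$ of
biholomorphic mappings of $X$ is closed in the isometry group of $(X,d)$ for
the topology of pointwise convergence. Thus $G$ is a Polish group. By the
theorem of Effros~\cite{effros}, if a Polish group acts continuously and
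transitively on a Polish space, then its orbit maps are open.

Let $\iota:D\to X$ and $\pi:X\to D$ be holomorphic with $\pi\iota$ the
identity, and let $K\subset D$ be compact and nonempty. The maps $g\in G$
whose restriction to $\iota(K)$ is homotopic in $X$ to the inclusion form a
subgroup $G_K$. Pointwise convergence of isometries is uniform on compact
sets, so linear homotopies show that $G_K$ is open. The orbits of $G_K$ are
therefore open, and since $X$ is connected, $G_K$ is transitive.

Let $\xi$ be a point of $\overline D$ of largest Euclidean norm. Fix $a\in K$,
take points $a_k\to\xi$ in $D$, and choose $g_k\in G_K$ with
$g_k(\iota a)=\iota a_k$. The maps $h_k=\pi g_k\iota:D\to D$ satisfy
$h_k(a)\to\xi$. By Montel's theorem and the maximum principle, $h_k\to\xi$
uniformly on $K$. Since the boundary is $C^1$, the point $\xi$ has a
neighborhood whose intersection with $D$ is contractible. Hence $h_k|_K$ is
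null-homotopic for large $k$. But $h_k|_K$ is homotopic to the inclusion of
$K$ in $D$. Thus all homotopy groups of $D$ vanish, and $D$ is contractible by
Whitehead's theorem. \hfill$\Box$

\end{document}
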